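\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\sa}{\mathsf{a}}
\newcommand{\sbb}{\mathsf{b}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title[Between semiacyclic and alt-acyclic tournaments]{Between semiacyclic
and alternation acyclic tournaments}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Hetyei showed that the median Genocchi numbers count the alternation acyclic
tournaments, or equivalently the regions of the homogenized Linial
arrangement $x_i-x_j=y_i$. We count the regions of every section obtained by
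fixing an arbitrary set of the parameters $y_i$ at values in $\{-1,0,1\}$. The
resulting formula contains both Hetyei's theorem and the count of semiacyclic
tournaments due to Postnikov and Stanley. It shows that each free parameter
other than $y_1$ contributes a factor of $2$. For arbitrary values of the
parameters we express the Tutte polynomial as a sum over forests, and we prove
that counting the regions is NP-hard. We also count the faces of every
dimension in the homogenized Linial arrangement.
\end{abstract}
\maketitle

\section*{Introduction}

Two classes of tournaments are attached to the hyperplanes $x_i-x_j=y_i$,
where $1\leq i<j\leq n$. If every $y_i$ equals $1$, these hyperplanes form the
Linial arrangement, whose regions Postnikov and Stanley~\cite{PS} labeled with
semiacyclic tournaments. If every $y_i$ is a coordinate, they form the
homogenized Linial arrangement. Hetyei~\cite{Hetyei} labeled its regions with
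alternation acyclic tournaments and proved that their number is the median
Genocchi number $H_{2n-1}$. Powers of $2$ appear in both counts, and his paper
ends by asking for a better understanding of the first arrangement as a section
of the second.

Hetyei's theorem has since been refined in several ways. Lazar and
Wachs~\cite{LW} identified the homogenized arrangement with the graphical
arrangement of a Ferrers graph and determined its characteristic polynomial.
Lazar~\cite{Lazar} extended their work to homogenizations with more
parameters, and Poddar, Sawant and Shankar~\cite{PSS} to arrangements with
additional hyperplanes $x_i=x_j$. Bijective treatments are due to B\'enyi and
Nagy~\cite{BN} and to Yuan, Fang, Fu and Li~\cite{YFFL}. All the type $A$
arrangements in these works are graphical, so the Linial arrangement is not
among them. On the other side, Hetyei~\cite{Hetyei2} described the regions
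obtained when all the $y_i$ are constants, and Bernardi~\cite{Bernardi}
expressed the number of regions of any integral deformation of the braid
arrangement as a signed sum over trees.

This paper counts the regions of the sections lying between the two extremes.
We keep $y_i$ free for $i$ in an arbitrary set $J$ and fix the other
parameters. When the fixed values are $1$, the regions correspond to a class of
tournaments which we call \emph{$J$-acyclic}, and which is defined by excluding
cycles of length at most four (Theorem~\ref{thm:regions}). Our main result
(Theorem~\ref{thm:main}) gives their number for every $J$ by a recurrence that
runs in polynomial time. It follows from a formula for the characteristic
polynomial (Theorem~\ref{thm:chi}) which also covers all Ferrers graphs, the
Shi, Catalan and extended Linial arrangements, and mixtures of these. As
consequences we settle an enumeration left open in~\cite{PSS}
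(Corollary~\ref{cor:clique}), and we show that the number of $J$-acyclic
tournaments is a multiple of $2^{|J\setminus\{1\}|}$ (Theorem~\ref{thm:two}).

We also go beyond the characteristic polynomial. For arbitrary real values of
the fixed parameters we find the Tutte polynomial (Theorem~\ref{thm:tutte}).
For Ferrers graphs this gives an expression of the kind requested by Ehrenborg
and van Willigenburg~\cite[Section 6]{EW}. Unless $\mathrm{P}=\mathrm{NP}$, no
polynomial-time count of the regions exists for arbitrary integer values
(Proposition~\ref{prop:hard}). Finally, we extend Hetyei's count of the regions
to the faces of every dimension (Theorem~\ref{thm:faces}).

After the preliminaries, Section~\ref{sec:Jac} introduces $J$-acyclic
tournaments. Characteristic polynomials are computed in Section~\ref{sec:gaps},
and the main theorem is derived in Section~\ref{sec:count}.
Section~\ref{sec:two} is about divisibility, Section~\ref{sec:tutte} about
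arbitrary parameters, and Section~\ref{sec:faces} about faces. The questions we
could not answer are collected in Section~\ref{sec:concl}.

\section{Preliminaries}

We write $[n]=\{1,\ldots,n\}$, and $\partial_s$ for the partial derivative with
respect to $s$. Products of operators act from right to left.

\subsection{Median Genocchi numbers}

The numbers $H_1,H_3,H_5,\ldots$ begin with $1$, $2$, $8$, $56$, $608$. By a
result of Claesson, Kitaev, Ragnarsson and Tenner~\cite{CKRT},
\begin{equation}
\label{eq:H}
H_{2n-1}=\sum_{i=1}^n(-1)^{n-i}(i!)^2\,
h_{n-i}\bigl(1\cdot2,\,2\cdot 3,\ldots,i(i+1)\bigr).
\end{equation}
Here $h_d$ is the complete homogeneous symmetric polynomial of degree $d$, and
its values in \eqref{eq:H} are the Legendre--Stirling numbers. Barsky and
Dumont~\cite{BD} proved that $2^{n-1}$ divides $H_{2n-1}$.

\subsection{Hyperplane arrangements}

Let $\cA$ be an arrangement in $\R^N$ with characteristic polynomial
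$\chi(\cA,q)$. Zaslavsky's theorem~\cite{Zaslavsky} gives the number of regions
as
\begin{equation}
\label{eq:Z}
r(\cA)=(-1)^N\chi(\cA,-1).
\end{equation}
If the defining equations have integer coefficients and $q$ is a large prime,
then $\chi(\cA,q)$ counts the points of $\mathbb{F}_q^N$ lying on none of the
hyperplanes~\cite[Theorem 2.2]{Ath}.

A set of hyperplanes is \emph{central} if its intersection is not empty. The
\emph{Tutte polynomial} of $\cA$ is
\begin{equation}
\label{eq:T}
T(\cA;X,Y)=\sum_{\cB\subseteq\cA\text{ central}}
(X-1)^{\rk\cA-\rk\cB}(Y-1)^{|\cB|-\rk\cB}.
\end{equation}
It satisfies $\chi(\cA,q)=(-1)^{\rk\cA}q^{N-\rk\cA}\,T(\cA;1-q,0)$, and hence
$r(\cA)=T(\cA;2,0)$; see~\cite{Ardila}.

A \emph{circuit} is a minimal central set with linearly dependent normal
vectors. Given a linear order on $\cA$, a \emph{broken circuit} is a circuit
with its first element removed. The number $r(\cA)$ equals the number of sets
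of hyperplanes that have independent normals and contain no broken
circuit~\cite[Chapter 3]{OT}.

\subsection{Tournaments and the Linial arrangement}

In a tournament on $[n]$, an arrow $i\to j$ is an \emph{ascent} if $i<j$ and a
\emph{descent} if $i>j$. The tournament is \emph{semiacyclic} if each directed
cycle has fewer ascents than descents. It is \emph{alternation acyclic} if
ascents and descents alternate along none of its directed cycles.

Let $n\geq2$ and $J\subseteq[n-1]$, and prescribe a real number $y_i$ for each
$i\in[n-1]\setminus J$. The \emph{section} $\mathcal{L}_n^J(y)$ consists of the
hyperplanes
\begin{equation}
\label{eq:hyp}
x_i-x_j=y_i\qquad(1\leq i<j\leq n)
\end{equation}
in the space with coordinates $x_1,\ldots,x_n$ and $y_i$, $i\in J$. When all
prescribed values are $1$ we write $\mathcal{L}_n^J$. A region is determined by
its tournament, in which $i<j$ are joined by the ascent $i\to j$ if
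$x_i-x_j>y_i$, and by the descent $j\to i$ otherwise.

The Linial arrangement is $\mathcal{L}_n^{\emptyset}$. Its tournaments are the
semiacyclic ones, and by~\cite[Section 8]{PS} their number is
\begin{equation}
\label{eq:Linial}
2^{-n}\sum_{k=0}^n\binom{n}{k}(k+1)^{n-1}.
\end{equation}
The homogenized Linial arrangement is $\mathcal{L}_n^{[n-1]}$. Its tournaments
are the alternation acyclic ones, and their number is $H_{2n-1}$
\cite[Theorems 4.3 and 4.4]{Hetyei}.

\section{$J$-acyclic tournaments}
\label{sec:Jac}

\begin{definition}
A closed directed walk \emph{passes} a vertex if, at some visit, it enters and
leaves that vertex by two ascents or by two descents. A closed directed walk of
positive length is \emph{$J$-ascending} if it passes no vertex of $J$ and has
at least as many ascents as descents. A tournament is \emph{$J$-acyclic} if it
contains no $J$-ascending closed walk.
\end{definition}

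\begin{theorem}
\label{thm:regions}
For a tournament on $[n]$ the following are equivalent.
\begin{enumerate}
\item It is the tournament of a region of $\mathcal{L}_n^J$.
\item It is $J$-acyclic.
\item It contains no $J$-ascending cycle of length $3$ or $4$.
\end{enumerate}
\end{theorem}

In particular, $\emptyset$-acyclic means semiacyclic, and $[n-1]$-acyclic means
alternation acyclic. These two cases are \cite[Proposition 8.5 and Theorem
8.6]{PS} and \cite[Corollary 2.3 and Theorem 4.3]{Hetyei}. The use of levels
below is borrowed from~\cite{PS}.

\begin{proof}
Put $u_i=x_i-y_i$. We form a weighted digraph on the nodes
$x_1,\ldots,x_n,u_1,\ldots,u_{n-1}$, with arcs of two kinds. For $i<j$ there is
an \emph{arrow} of weight $0$, namely $u_i\to x_j$ if the tournament contains
$i\to j$, and $x_j\to u_i$ otherwise. For $i\in[n-1]\setminus J$ there are two
\emph{links}: $x_i\to u_i$ of weight $1$, and $u_i\to x_i$ of weight $-1$.
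Statement (1) says that the nodes can be given real values such that, along
each arc, the tail exceeds the head by at least the weight, and strictly so
along arrows.

A closed walk of the tournament that passes no vertex of $J$ lifts to the
digraph, by inserting a link at each passage. The weight of the lift is the
number of ascents minus the number of descents. Adding the inequalities along
the lift shows that (1) implies (2). Clearly (2) implies (3).

Assume (3). Call a directed cycle of the digraph \emph{bad} if it contains an
arrow and has nonnegative weight. Suppose there is no bad cycle. If we raise
the weight of each arrow to $1/(2n)$, no cycle has positive weight. Assigning
to each node the largest weight of a walk starting there then proves (1).

It remains to rule out a bad cycle $C$, which we choose with as few arcs as
possible. No two links are consecutive on $C$, so the arrows of $C$ form a
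$J$-ascending closed walk of the tournament. In a tournament, a closed walk of
length at most $4$ is a cycle of length $3$ or $4$. Hence $C$ has more than
four arrows.

{\bf\noindent Case 1:} $C$ has positive weight. Then it contains a path
$u_i\to x_j\to u_j\to x_k$ with $i<j<k$ and $j\notin J$. By (3) the tournament
does not contain $k\to i$. Replacing the path with the arrow $u_i\to x_k$ gives
a shorter bad cycle, a contradiction.

{\bf\noindent Case 2:} $C$ has weight zero. The \emph{level} of a node of $C$
is the weight of the path leading to it along $C$ from a fixed node. Deleting
the links cuts $C$ into \emph{runs}. Each run lies on one level and contains an
arrow. If $u_i$ and $x_j$ are on the same level and $i<j$, then the arrow
between them belongs to $C$. Otherwise it would be a chord closing a shorter
cycle of weight zero.

On a given level, take the node $u_i$ with the smallest index. Every node $x_l$
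of this level lies on an arrow of $C$ with some $u_k$, where $i\leq k<l$. Thus
$u_i$ is adjacent on $C$ to all $x$-nodes of the level. It follows that the
level consists of a single run and has at most two $x$-nodes. Using the
$x$-node with the largest index, we see in the same way that it has at most two
$u$-nodes.

A level strictly between the lowest and the highest would contain two runs, one
on the way up and one on the way down. So there are at most two levels. If
there is only one, then $C$ has at most four arrows. If there are two, then the
upper run begins and ends with a $u$-node, and the lower run begins and ends
with an $x$-node. Each run then has exactly two arrows. Both possibilities
contradict the fact that $C$ has more than four arrows.
\end{proof}

\section{Counting points by their gaps}
\label{sec:gaps}

It is convenient to encode the sections, and more general arrangements, by
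words.

\begin{definition}
Let $m\geq1$, and let $w=w_1\cdots w_N$ be a word with $w_1=\sa$, in which each
letter is $\sa$, $\sbb$ or a real number. Put $c(r)=w_r$ if $w_r$ is a number,
and $c(r)=0$ otherwise. The arrangement $\cA_m(w)$ in $\R^N$ consists of the
hyperplanes
$$
z_r-z_p=c(r)+i\qquad
(p<r,\quad w_p\neq\sbb,\quad w_r\neq\sa,\quad 0\leq i<m).
$$
\end{definition}

To obtain $\mathcal{L}_n^J(y)$, take $m=1$ and start with the letter $\sa$ for
the coordinate $x_n$. Then, for $i=n-1,\ldots,1$, append
\begin{itemize}
\item the letters $\sbb\sa$, for the coordinates $x_i-y_i$ and $x_i$, if
$i\in J$;
\item the letter $y_i$, for the coordinate $x_i$, if $i\notin J$.
\end{itemize}
For general $m$ the same words give the sections of the extended arrangement
$x_i-x_j-y_i\in\{0,\ldots,m-1\}$. The words $\sa c\cdots c$, with an integer
$-m\leq c\leq1$, give the truncated affine arrangements of~\cite{PS}, including
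the Shi and Catalan arrangements. For $m=1$, the words in $\sa$ and $\sbb$ that
end with $\sbb$ give the graphical arrangements of the Ferrers graphs~\cite{EW}:
each $\sa$ is joined to all later letters $\sbb$.

For $0\leq\alpha\leq m+1$ let $s_\alpha=1+s-\sum_{\ell=0}^{\alpha-1}t^\ell$. We
define the following operators on polynomials in $s$ and $t$:
\begin{align*}
D_\sa&=s(1+s)\partial_s+t\partial_t,\\
D_\sbb&=q-ms\partial_s-t\partial_t+\sum_{\ell=1}^{m-1}(m-\ell)t^\ell\partial_s,\\
D_c&=s_{m+c}\,s_{1-c}\,\partial_s\qquad(c\in\Z,\ -m\leq c\leq1).
\end{align*}
Let $\Lambda_q$ be the linear map with $\Lambda_q(s^kt^j)=\binom{q-j-1}{k-1}$.
Throughout, a binomial coefficient with lower entry $-1$ is zero.

\begin{theorem}
\label{thm:chi}
If every numerical letter of $w$ is an integer in $[-m,1]$, then
$$
\chi(\cA_m(w),q)=q\,\Lambda_q\bigl(D_{w_N}\cdots D_{w_3}D_{w_2}\,s\bigr).
$$
\end{theorem}

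\begin{proof}
Let $q$ be a large prime. As in~\cite{Ath,Hetyei}, we choose the coordinates of
a point of $\mathbb{F}_q^N$ one at a time, avoiding the hyperplanes. After $r$
steps, the set $S=\{z_p: p\leq r,\ w_p\neq\sbb\}$ cuts the cycle $\Z/q\Z$ into
\emph{gaps}, whose lengths add up to $q$.

We work in the polynomial ring $\Z[e,g_{m+1},g_{m+2},\ldots]$, and set
$g_\ell=e^\ell$ for $0\leq\ell\leq m$. The weight of $S$ is the product of the
factors $g_\ell$ over its gaps, $\ell$ being the length. Let $W_r$ be the sum
of these weights over all admissible choices of $z_1,\ldots,z_r$. Thus
$W_1=qg_q$.

Each admissible value of the next coordinate $z_r$ belongs to exactly one gap,
which we identify with the interval $[0,\ell]$, in the following way.
\begin{itemize}
\item If $w_r=\sa$, then $z_r$ is arbitrary, and we use the gap in which
$1\leq z_r\leq\ell$.
\item If $w_r=\sbb$, the window $z_r-m+1,\ldots,z_r$ must avoid $S$, so it lies
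in the interior of a gap. There are $\max(\ell-m,0)$ such windows in this gap,
and $S$ does not change.
\item If $w_r=c$, the window $z_r-c-m+1,\ldots,z_r-c$ must lie in the interior
of a gap. This means $m+c\leq z_r\leq\ell-1+c$. Since $-m\leq c\leq1$, the
point $z_r$ lies in the same closed gap $[0,\ell]$.
\end{itemize}
Summing over the choices that belong to a gap of length $\ell$ therefore
replaces its factor $g_\ell$ with, respectively,
\begin{equation}
\label{eq:delta}
\begin{gathered}
\delta_\sa g_\ell=\sum_{k=1}^{\ell}g_kg_{\ell-k},\qquad
\delta_\sbb g_\ell=\max(\ell-m,0)\,g_\ell,\\
\delta_cg_\ell=\sum_{k=m+c}^{\ell-1+c}g_kg_{\ell-k}.
\end{gathered}
\end{equation}
Define derivations $\delta_\sa,\delta_\sbb,\delta_c$ of the ring by
\eqref{eq:delta} for $\ell>m$, together with $\delta_\sa e=e$ and
$\delta_\sbb e=\delta_ce=0$. For $\ell\leq m$ the right hand sides in
\eqref{eq:delta} are $\ell e^\ell$, $0$ and $0$, so \eqref{eq:delta} holds for
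all $\ell$. By the Leibniz rule, $W_r=\delta_{w_r}W_{r-1}$.

Now introduce the series $\sigma=\sum_{\ell\geq1}g_\ell\zeta^\ell$ and
$\tau=e\zeta$, and put $\theta=\zeta\partial_\zeta$. For $\alpha\leq m+1$, the
series $\sigma_\alpha=\sum_{\ell\geq\alpha}g_\ell\zeta^\ell$ is the value of
$s_\alpha$ at $(\sigma,\tau)$. Letting the derivations act on coefficients, we
obtain from \eqref{eq:delta}
\begin{align*}
\delta_\sa\sigma&=\sigma(1+\sigma),&\delta_\sa\tau&=\tau,\\
(\delta_\sbb-\theta)\sigma&=-m\sigma+\sum_{\ell=1}^{m-1}(m-\ell)\tau^\ell,
&(\delta_\sbb-\theta)\tau&=-\tau,\\
\delta_c\sigma&=\sigma_{m+c}\,\sigma_{1-c},&\delta_c\tau&=0.
\end{align*}
The operator $\theta$ multiplies the coefficient of $\zeta^q$ by $q$. Hence,
for every polynomial $P(s,t)$ and every letter $w_r$, the chain rule gives
$$
\delta_{w_r}[\zeta^q]P(\sigma,\tau)=[\zeta^q](D_{w_r}P)(\sigma,\tau).
$$
Since $W_1=q[\zeta^q]\sigma$, it follows that $W_N=q[\zeta^q]P(\sigma,\tau)$
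for $P=D_{w_N}\cdots D_{w_2}s$.

Finally set $e$ and all $g_\ell$ equal to $1$. Then $W_N$ becomes
$\chi(\cA_m(w),q)$, while $\sigma=\zeta/(1-\zeta)$ and $\tau=\zeta$. For $q>j$
we have $[\zeta^q]\sigma^k\tau^j=\binom{q-j-1}{k-1}$. The degree of $P$ is
bounded independently of $q$. So the two polynomials in the statement agree at
all large primes, and they are equal.
\end{proof}

Each operator raises the degree in $s$ and $t$ by at most $m$. Only
$O(m^2N^2)$ monomials $s^kt^j$ occur, and the formula can be evaluated in time
polynomial in $m$ and $N$. For example, for $m=2$ and $n=2,3,4$, the extended
arrangement with all parameters free has $3$, $27$ and $531$ regions.

\section{Counting $J$-acyclic tournaments}
\label{sec:count}

We now take $m=1$ and remove the signs caused by substituting $q=-1$. Let
\begin{align*}
E_\sa&=s(s-1)\partial_s-t\partial_t,&
E_\sbb&=1+s\partial_s+t\partial_t,\\
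E_1=E_{-1}&=(s-1)(s+t)\partial_s,&
E_0&=s^2\partial_s,
\end{align*}
and let $\Lambda$ be the linear map with $\Lambda(s^kt^j)=\binom{j+k}{k-1}$.

\begin{proposition}
\label{prop:words}
If all letters of $w$ belong to $\{\sa,\sbb,-1,0,1\}$, then
$$
r(\cA_1(w))=\Lambda(E_{w_N}\cdots E_{w_2}\,s).
$$
\end{proposition}

\begin{proof}
For $m=1$ we have $D_\sbb=q-s\partial_s-t\partial_t$,
$D_{\pm1}=(1+s)(s-t)\partial_s$ and $D_0=s^2\partial_s$. Let $\iota$ be the
substitution $s\mapsto-s$. At $q=-1$ we have $\iota D_{w_r}\iota=-E_{w_r}$ for
each letter, so
$$
D_{w_N}\cdots D_{w_2}s=(-1)^N\iota(E_{w_N}\cdots E_{w_2}s).
$$
Moreover $\Lambda_{-1}\iota=-\Lambda$, because
$\binom{-j-2}{k-1}=(-1)^{k-1}\binom{j+k}{k-1}$. The statement follows from
Theorem~\ref{thm:chi} and \eqref{eq:Z}.
\end{proof}

A free parameter corresponds to the operator $F=E_\sa E_\sbb$. On monomials we
have
\begin{align}
F(s^kt^j)&=(k+j+1)\bigl(k\,s^{k+1}t^j-(k+j)\,s^kt^j\bigr),\label{eq:F}\\
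E_{\pm1}(s^kt^j)&=k\,s^{k-1}t^j(s-1)(s+t).\label{eq:E}
\end{align}
Applying Proposition~\ref{prop:words} to the word of a section, and using
Theorem~\ref{thm:regions}, we obtain our main result.

\begin{theorem}
\label{thm:main}
Let $J\subseteq[n-1]$, and let $y_i\in\{-1,0,1\}$ for $i\notin J$. Then
$$
r\bigl(\mathcal{L}_n^J(y)\bigr)=\Lambda(O_1O_2\cdots O_{n-1}\,s),
\quad\text{where}\quad
O_i=\begin{cases}F&\text{if $i\in J$,}\\E_{y_i}&\text{if $i\notin J$.}\end{cases}
$$
In particular, the number of $J$-acyclic tournaments on $[n]$ is obtained by
taking $O_i=F$ for $i\in J$ and $O_i=E_1$ for $i\notin J$.
\end{theorem}

The variables $x_1$ and $y_1$ enter \eqref{eq:hyp} only through $x_1-y_1$.
Hence the number of regions depends neither on whether $y_1$ is free nor on its
value. The counts for $n=5$ are listed in Table~\ref{tab:J}.

\begin{table}[ht]
\begin{tabular}{c|cccccccc}
$J\setminus\{1\}$&$\emptyset$&$\{2\}$&$\{3\}$&$\{4\}$&$\{2,3\}$&$\{2,4\}$&$\{3,4\}$&$\{2,3,4\}$\\
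\hline
number&246&340&368&340&484&460&484&608
\end{tabular}
\medskip
\caption{The number of $J$-acyclic tournaments on five vertices}
\label{tab:J}
\end{table}

Poddar, Sawant and Shankar~\cite{PSS} studied the arrangements in the next
statement. They treated the cases $k=1$ and $k=n$, and left the enumeration of
the regions open for the other values. By \eqref{eq:H}, the case $k=1$ is
Hetyei's theorem.

\begin{corollary}
\label{cor:clique}
Let $1\leq k\leq n$. Add to the homogenized Linial arrangement the hyperplanes
$x_i=x_j$ for $n-k<i<j\leq n$. The resulting number of regions is
$$
\sum_{i=k}^n(-1)^{n-i}(i!)^2\,
h_{n-i}\bigl(k(k+1),(k+1)(k+2),\ldots,i(i+1)\bigr).
$$
\end{corollary}

\begin{proof}
The arrangement is $\cA_1(w)$ for $w=\sa(\sbb0)^{k-1}(\sbb\sa)^{n-k}$. We have
$$
E_0E_\sbb s^i=i(i+1)s^{i+1}\quad\text{and}\quad
Fs^i=i(i+1)(s^{i+1}-s^i).
$$
Hence the coefficient of $s^i$ in $F^{n-k}(E_0E_\sbb)^{k-1}s$ is
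$$
(-1)^{n-i}(i-1)!\,i!\;h_{n-i}\bigl(k(k+1),\ldots,i(i+1)\bigr).
$$
Now use $\Lambda(s^i)=i$.
\end{proof}

\begin{remark}
The other extreme case also follows in a few lines. Let $m=1$, and consider the
power series $\varphi=(s-t)/(1+s)$. Then $D_1\varphi=(1+t)\varphi$ and
$s=t+(1+t)\sum_{k\geq1}\varphi^k$. Therefore
$$
D_1^{n-1}s=(1+t)^n\sum_{k\geq1}k^{n-1}\varphi^k\qquad(n\geq2).
$$
The substitution $s=\zeta/(1-\zeta)$, $t=\zeta$ turns $\varphi$ into $\zeta^2$.
For large $q$, taking the coefficient of $\zeta^q$ gives
$$
\chi(\mathcal{L}_n^\emptyset,q)
=\frac{q}{2^{n-1}}\sum_{j\equiv q\ (\mathrm{mod}\ 2)}\binom nj(q-j)^{n-1}
=\frac{q}{2^n}\sum_{j=0}^n\binom nj(q-j)^{n-1}.
$$
The last step holds because the $n$th difference of a polynomial of degree
$n-1$ vanishes. This is the formula of Athanasiadis~\cite{Ath}, and at $q=-1$
it yields \eqref{eq:Linial}.
\end{remark}

\section{Powers of two}
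\label{sec:two}

The divisibility of $H_{2n-1}$ by $2^{n-1}$ is the extreme case of a property
shared by all the sections in Theorem~\ref{thm:main}.

\begin{theorem}
\label{thm:two}
Let $y_i\in\{-1,0,1\}$ for $i\notin J$, and put $\nu=|J\setminus\{1\}|$ and
$r=r(\mathcal{L}_n^J(y))$.
\begin{enumerate}
\item The number $r$ is divisible by $2^\nu$.
\item If all prescribed values are $0$, then $r$ is divisible by $2^{\nu+1}$.
\item If $n\geq3$, $J=\{3,\ldots,n-1\}$ and $y_2=1$, then $r/2^\nu$ is odd.
Thus the exponent in {\rm(1)} is sharp for every $\nu$.
\end{enumerate}
\end{theorem}

\begin{proof}
We may assume $1\notin J$ and $y_1=0$, so that $O_1=E_0$. Call a linear map
$\lambda:\Z[s,t]\to\Z$ \emph{good} if $\lambda(s^kt^j)\in k\Z$ whenever $j$ is
odd. The operators $E_0$ and $E_{\pm1}$ send $s^kt^j$ into $k\Z[s,t]$. Hence
$\lambda E_0$ and $\lambda E_{\pm1}$ are good for every integer-valued
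$\lambda$.

We claim that $\frac12\lambda F$ is good whenever $\lambda$ is. By
\eqref{eq:F},
$$
\tfrac12\lambda F(s^kt^j)=\frac{k(k+j+1)}{2}\,\lambda(s^{k+1}t^j)
-\binom{k+j+1}{2}\lambda(s^kt^j).
$$
If $j$ is even, then $k(k+j+1)$ is even, and the right hand side is an integer.
If $j$ is odd, then $\lambda(s^{k+1}t^j)\in(k+1)\Z$, and $(k+1)(k+j+1)$ is
even. So the first term lies in $k\Z$, and so does the second. This proves the
claim. By induction $2^{-\nu}\Lambda O_1\cdots O_{n-1}$ is good. Its value at
$s$ is an integer, which proves (1).

In case (2) only powers of $s$ occur. The polynomial $Fs^k$ has even
coefficients, and $\Lambda E_0s^k=k(k+1)$ is even. This gives $\nu+1$ factors
of $2$.

In case (3) we have $r/2^\nu=\Lambda E_0E_1(F/2)^\nu s$. Modulo $2$, the
operator $F/2$ acts by
$$
s\mapsto s+s^2,\qquad s^2\mapsto s^2+s^3,\qquad s^3\mapsto0.
$$
Thus $(F/2)^\nu s$ is congruent to $s$ plus a combination of $s^2$ and $s^3$.
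The values of $\Lambda E_0E_1$ at $s$, $s^2$ and $s^3$ are $7$, $30$ and $78$,
so $r/2^\nu$ is odd.
\end{proof}

\begin{remark}
The restriction on the prescribed values cannot be dropped. Take $n=5$,
$J=\{3\}$, $y_1=0$ and $y_2=1$. Over $\mathbb{F}_q$, fix $x_5=0$ and
$x_4=d\neq y_4$, and count the choices of the remaining coordinates. If
$\{x_3,x_4,x_5\}$ has $k$ elements and $\varepsilon$ pairs of consecutive
elements, then there are
$$
k(q-k)+(q-2k)(q-k-1)-\varepsilon
$$
ways to choose $x_2$ and $x_1$. Summing over $x_3$ and $y_3$ gives a polynomial
in $q$ whose value at $q=-1$ is $46$ for $d=0$, is $126$ for $d=\pm1$, and is
$135$ for all other $d$. For $y_4=1$ the number of regions is therefore
$|46+126-4\cdot135|=368$, as in Table~\ref{tab:J}. For $y_4=2$ it is
$|46+2\cdot126-5\cdot135|=377$, which is odd.
\end{remark}

\section{Arbitrary parameters and the Tutte polynomial}
\label{sec:tutte}

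In this section $m$ and the numerical letters are arbitrary. We assume
$w_N\neq\sa$. This is no loss, since a final letter $\sa$ belongs to a
coordinate that occurs in no hyperplane.

\begin{definition}
A \emph{pinned forest} on $w$ consists of the following data.
\begin{enumerate}
\item Each $v\in[N]$ is either a root, or has a parent $r>v$ with
$w_r\neq\sa$.
\item Each non-root $v$ has a \emph{pin} $\pi(v)$, which is one of the numbers
occurring in the multiset $M(v)$.
\end{enumerate}
The multisets are defined recursively. The multiset $M(r)$ is the union of the
translates $M(v)-\pi(v)$ over the children $v$ of $r$, together with the
numbers $c(r),\ldots,c(r)+m-1$ if $w_r\neq\sbb$. We write $\mu(v)$ for the
multiplicity of $\pi(v)$ in $M(v)$.
\end{definition}

Let $[k]_Y=1+Y+\cdots+Y^{k-1}$, with $[0]_Y=0$.

\begin{theorem}
\label{thm:tutte}
We have
$$
T(\cA_m(w);X,Y)=\sum(X-1)^{\#\mathrm{roots}-1}
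\prod_{v\text{ not a root}}[\mu(v)]_Y,
$$
where the sum runs over all pinned forests on $w$. In particular, the number of
regions is the number of pinned forests.
\end{theorem}

\begin{proof}
Regard a hyperplane involving $z_p$ and $z_r$ as an edge between $p$ and $r$.
The resulting multigraph on $[N]$ is connected, so the arrangement has rank
$N-1$. For $\cB\subseteq\cA_m(w)$, let $\cB_r$ be the set of its edges inside
$[r]$, and let $K(r)$ be the component of $r$ in the graph $([r],\cB_r)$.

Suppose that $\cB_r$ is central. On its intersection, the numbers
$$
z_p+i-(z_r-c(r))\qquad(p\in K(r),\quad w_p\neq\sbb,\quad0\leq i<m)
$$
are constant. Let $M(r)$ be the multiset they form.

Now suppose that $\cB_{r-1}$ is central and $w_r\neq\sa$. Each component of
$([r-1],\cB_{r-1})$ has the form $K(v)$, where $v$ is its largest element. On
the intersection of $\cB_{r-1}$, the hyperplanes joining $r$ to $K(v)$ read
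$$
(z_r-c(r))-(z_v-c(v))=\pi,
$$
and there is one such hyperplane for each copy of a number $\pi$ in $M(v)$.
Different components can be translated independently. Hence $\cB_r$ is central
if and only if, for each component $K(v)$, all edges of $\cB$ between $r$ and
$K(v)$ have the same value of $\pi$. When there is at least one such edge, we
make $r$ the parent of $v$ and set $\pi(v)=\pi$. The multisets then satisfy the
recursion in the definition.

By induction on $r$, central sets correspond bijectively to pinned forests in
which each non-root $v$ carries a nonempty subset of the $\mu(v)$ copies of its
pin. The rank of the central set is the number of non-roots. The theorem
follows from \eqref{eq:T} and
$\sum_{k\geq1}\binom{\mu}{k}(Y-1)^{k-1}=[\mu]_Y$.
\end{proof}

For a Ferrers graph all elements of all the multisets are zero, and the pins
disappear.

\begin{corollary}
\label{cor:ferrers}
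The Ferrers graph of a word $w$ in $\sa$ and $\sbb$ has Tutte polynomial
$$
\sum(X-1)^{\#\mathrm{roots}-1}\prod_{v\text{ not a root}}[h(v)]_Y.
$$
The sum runs over all forests on $[N]$ in which the parent of each non-root is
a later letter $\sbb$, and $h(v)$ is the number of letters $\sa$ in the subtree
rooted at $v$.
\end{corollary}

Related expansions for other graphs are given by Gessel and Sagan~\cite{GS}.
Dukes, Selig, Smith and Steingr\'{\i}msson~\cite{DSSS} give an interpretation
in terms of sandpiles for permutation graphs, which include Ferrers graphs.

Ehrenborg and van Willigenburg asked for an expression of this Tutte polynomial
that encodes both the chromatic polynomial and their product formula for
spanning trees. At $Y=0$, Corollary~\ref{cor:ferrers} retains the forests in
which every non-root $\sbb$ has a child. These are a variant of Dumont's
surjective excedant functions~\cite{Dumont}, whose connection with the
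chromatic polynomial was found in~\cite{LW,Lazar}. At $X=Y=1$ the product
formula is recovered by the following argument, which is in the spirit of the
hook formula of F\'eray and Goulden~\cite{FG}.

\begin{remark}
Give each letter $\sa$ a weight $\omega_v$, and let $h(v)$ be the total weight
in the subtree of $v$. If $w_v=\sa$, let $d(v)$ be the number of later letters
$\sbb$. If $w_v=\sbb$, let $d(v)$ be the total weight of the earlier letters
$\sa$. We claim that, summing over the forests with a single root,
$$
\sum\prod_{v<N}h(v)=\prod_{w_v=\sa}\omega_v\prod_{1<v<N}d(v).
$$
This is clear if the number $L$ of letters $\sbb$ is $1$. Otherwise let the
first $\sbb$ be in position $k+1$, and let $I\subseteq[k]$ be its set of
children. Replace this letter and its children with one letter $\sa$ of weight
$\omega_I=\sum_{v\in I}\omega_v$. By induction on $L$, the claim reduces to
$$
\sum_{I\subseteq[k]}\omega_I(L-1)^{k-|I|}=L^{k-1}\omega_{[k]},
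$$
which is the binomial theorem. With all weights equal to $1$, we obtain that
the number of spanning trees is $\prod_{1<v<N}\deg(v)$, as in
\cite[Theorem 2.1]{EW}.
\end{remark}

Unlike the formula in Theorem~\ref{thm:main}, the sum in
Theorem~\ref{thm:tutte} is not of polynomial size. For arbitrary parameters
there is a reason for this.

\begin{proposition}
\label{prop:hard}
Computing $r(\mathcal{L}_n^\emptyset(y))$ from positive integers
$y_1,\ldots,y_{n-1}$, given in binary, is NP-hard.
\end{proposition}

\begin{proof}
It is NP-complete to decide whether a list of positive integers
$y_2,\ldots,y_{n-1}$ has two disjoint nonempty sublists with equal
sums~\cite{WY}. Put $y_1=1$ and $y_i^*=2^i$. We show that such sublists exist
if and only if
$r(\mathcal{L}_n^\emptyset(y))<r(\mathcal{L}_n^\emptyset(y^*))$.

The hyperplanes are the edges of the complete graph on $[n]$, and the
independent sets are the forests. Traverse a cycle in either direction and add
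up its equations. We find that the cycle is a circuit exactly when the sum of
the $y_i$ over the vertices passed by two ascents equals the sum over the
vertices passed by two descents. Thus alternating cycles are always circuits,
and for $y^*$ there are no others. If the sublists do not exist, the same holds
for $y$, and the two numbers of regions are equal.

Suppose that the sublists exist, with index sets $I$ and $I'$. Let $C$ be the
cycle that ascends from $1$ to $n$ through $I$ and descends to $1$ through
$I'$. It is a circuit for $y$, but not for $y^*$. Order the edges so that those
of $C$ come first. Every forest without broken circuits for $y$ has the same
property for $y^*$. Deleting the first edge of $C$ leaves a path, which is a
broken circuit for $y$. This path contains no broken circuit for $y^*$, since
every chord of $C$ comes after all edges of $C$. The inequality is therefore
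strict.
\end{proof}

\section{Counting faces}
\label{sec:faces}

Let $f_k$ be the number of faces of codimension $k$ of an arrangement $\cA$,
and put $f(\cA,\rho)=\sum_kf_k\rho^k$. Thus $f_0=r(\cA)$. We use the following
operators on polynomials in $\xi$ and $\eta$, all of which have nonnegative
coefficients:
\begin{align*}
Q_\sa&=(1+\xi)(1+\xi\partial_\xi+\eta\partial_\eta)
+(1+\rho)\eta\partial_\xi+\rho\eta\partial_\eta,\\
Q_\sbb&=1+\eta\partial_\eta
+(1+\xi)\bigl((1+\rho)\partial_\xi+\rho\partial_\eta\bigr),\\
Q_0&=(1+\xi)\bigl(1+(1+\rho+\xi)\partial_\xi+(\rho+\eta)\partial_\eta\bigr).
\end{align*}

\begin{theorem}
\label{thm:faces}
If all letters of $w$ belong to $\{\sa,\sbb,0\}$, then
$$
f(\cA_1(w),\rho)=\bigl(Q_{w_N}\cdots Q_{w_1}1\bigr)\big|_{\xi=\eta=0}.
$$
In particular, the faces of the homogenized Linial arrangement
$\mathcal{L}_n^{[n-1]}$ are counted by the constant term of
$(Q_\sbb Q_\sa)^{n-1}1$.
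\end{theorem}

\begin{proof}
Write $\cA=\cA_1(w)$; this is a graphical arrangement. For
$z\in\mathbb{F}_q^N$, let $\rk(z)$ be the rank of the set of hyperplanes
containing $z$. Grouping the points by the smallest flat $V$ containing them,
we get
$$
W(q,\rho):=\sum_z\rho^{\rk(z)}
=\sum_V\rho^{\operatorname{codim}V}\chi(\cA^V,q),
$$
where $\cA^V$ is the restriction of $\cA$ to $V$. The faces of $\cA$ are the
regions of these restrictions. By \eqref{eq:Z},
\begin{equation}
\label{eq:fW}
f(\cA,\rho)=(-1)^NW(-1,-\rho).
\end{equation}

View $z$ as a coloring of the letters with $q$ colors. Then $\rk(z)$ is the sum
of the ranks of the subgraphs induced by the color classes. In one class, let
$p$ be the first letter different from $\sbb$, and let $r$ be the last letter
different from $\sa$. Suppose that both exist and $p<r$. Then the letters of
the class from $p$ to $r$ induce a connected graph, and the other letters are
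isolated. The rank is the number of letters of the class in $(p,r]$. In all
other cases the class contains no edge.

We read each color class from left to right with an automaton having the states
$\mathrm{I}$, $\mathrm{II}$ and $\mathrm{III}$. It starts in $\mathrm{I}$ and
must end in $\mathrm{I}$ or $\mathrm{III}$. The allowed moves are as follows.
$$
\begin{array}{c|l|l}
\text{letter}&\text{moves of weight }1&\text{moves of weight }\rho\\
\hline
\sa&\mathrm{I}\to\mathrm{II},\quad\mathrm{I}\to\mathrm{III},\quad
\mathrm{III}\to\mathrm{III}&\mathrm{II}\to\mathrm{II}\\
\sbb&\mathrm{I}\to\mathrm{I}&\mathrm{II}\to\mathrm{II},\quad
\mathrm{II}\to\mathrm{III}\\
0&\mathrm{I}\to\mathrm{II},\quad\mathrm{I}\to\mathrm{III}
&\mathrm{II}\to\mathrm{II},\quad\mathrm{II}\to\mathrm{III}
\end{array}
$$
Each class has exactly one valid sequence of moves. If $p<r$, it enters
$\mathrm{II}$ at $p$ and leaves it at $r$. Otherwise it never enters
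$\mathrm{II}$. In both cases its weight is $\rho$ raised to the rank of the
class.

Now read the whole word, choosing a color and a move for each letter. Let the
monomial $s^it^j$ record that $i$ colors are in state $\mathrm{II}$ and $j$
colors are in state $\mathrm{III}$, so that $q-i-j$ colors are in state
$\mathrm{I}$. With $\Theta=s\partial_s+t\partial_t$, the letters $\sa$, $\sbb$
and $0$ act, respectively, as
\begin{gather*}
(s+t)(q-\Theta)+\rho s\partial_s+t\partial_t,\qquad
q-\Theta+\rho(s+t)\partial_s,\\
(s+t)(q-\Theta+\rho\partial_s).
\end{gather*}
We obtain $W(q,\rho)$ by applying these operators to $1$ and then setting $s=0$
and $t=1$. This is an identity of polynomials in $q$.

According to \eqref{eq:fW}, we put $q=-1$, replace $\rho$ with $-\rho$, and
change the sign of each operator. The operators become
\begin{gather*}
(s+t)(1+\Theta)+\rho s\partial_s-t\partial_t,\qquad
1+\Theta+\rho(s+t)\partial_s,\\
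(s+t)(1+\Theta+\rho\partial_s).
\end{gather*}
In the variables $\xi=s+t-1$ and $\eta=s$ we have $\partial_t=\partial_\xi$,
$\partial_s=\partial_\xi+\partial_\eta$ and
$\Theta=(1+\xi)\partial_\xi+\eta\partial_\eta$. Substituting these gives
$Q_\sa$, $Q_\sbb$ and $Q_0$, and the point of evaluation becomes $\xi=\eta=0$.

The word of $\mathcal{L}_n^{[n-1]}$ is $(\sa\sbb)^{n-1}\sa$. Its last letter
may be omitted without changing the numbers $f_k$.
\end{proof}

Table~\ref{tab:f} lists the first values. The column $k=0$ contains the median
Genocchi numbers.

\begin{table}[ht]
\begin{tabular}{c|rrrrrrrr}
$n\backslash k$&0&1&2&3&4&5&6&7\\
\hline
2&2&1\\
3&8&12&6&1\\
4&56&152&158&76&16&1\\
5&608&2432&3960&3352&1560&384&42&1
\end{tabular}
\medskip
\caption{Faces of codimension $k$ in the homogenized Linial arrangement}
\label{tab:f}
\end{table}

\section{Concluding remarks}
\label{sec:concl}

The natural common extension of Theorems~\ref{thm:main} and~\ref{thm:faces}
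would count the faces of every section with prescribed values in $\{-1,0,1\}$.
We have not obtained it: Theorem~\ref{thm:faces} requires the prescribed values
to be $0$. A value $\pm1$ links two neighboring colors, so the ranks of the
color classes can no longer be computed separately. We also do not know whether
the Tutte polynomial in Corollary~\ref{cor:ferrers} can be computed in
polynomial time.

Theorem~\ref{thm:two} attributes the power of $2$ in the median Genocchi
numbers to the individual free parameters, but its proof is algebraic. For
alternation acyclic tournaments, Hetyei~\cite{Hetyei} found an equinumerous set
with a free action of $\Z_2^{n-1}$. It would be interesting to construct a free
action of $\Z_2^\nu$ on the $J$-acyclic tournaments, or on their pinned
forests. The section with $377$ regions shows that such a construction must use
the special values of the parameters.

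Finally, Oh~\cite{Oh} has extended the description of semiacyclic tournaments
by short cycles to all root systems. One may ask for similar extensions of
Theorems~\ref{thm:regions} and~\ref{thm:main}.

\end{document}
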